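\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\setlist[enumerate]{label=(\roman*)}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
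\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bd}{\nabla_{\!\tau}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}

\title[The exact stability range of decoupling multistep schemes]{The exact stability range of decoupling multistep schemes for elliptic--parabolic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Semi-explicit schemes based on the backward differentiation formulae decouple linear elliptic--parabolic problems such as poroelasticity. Their convergence is known under a weak coupling condition. We replace this condition by an operator inequality which is necessary and sufficient for stability, for each individual problem and each step size. The criterion covers all orders up to six, any number of delays, and any coupling strength, including the case of vanishing storage. Whenever it holds, we obtain error bounds of full order whose constants depend on the scheme only. With corrected starting steps, these bounds require neither a smooth solution nor compatible data. The proofs rest on a splitting of the symbol of the scheme into three non-negative operators, whose scalar coefficients admit a common explicit multiplier.
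\end{abstract}

\maketitle
{\footnotesize \textsc{Keywords:} poroelasticity, decoupling, backward differentiation formulae, sharp stability criterion, nonsmooth data}

{\footnotesize \textsc{AMS subject classification:} 65M12, 65J10, 76S05}

\section{Introduction}

This paper determines when the semi-explicit \emph{backward differentiation formulae} (BDF) for linear elliptic--parabolic problems are stable and convergent. The main example is quasi-static poroelasticity~\cite{Bio41,Sho00}. The schemes extrapolate the pressure in the elliptic equation from $\delta$ previous time levels and discretize the parabolic equation by BDF-$k$. Each step thus consists of one elastic and one diffusive solve.

For $k=\delta=1$, this is the drained split without inner iteration, for which a von Neumann analysis is given in~\cite{KimTJ11}. Altmann, Maier, and Unger proved convergence of first and second order if a \emph{coupling strength} $\omega$ is small enough~\cite{AltMU21,AltMU24}. By constructing G-norms, partly with numerical support, Altmann, Mujahid, and Unger~\cite{AltMU24m} obtained convergence of order $k=\delta\le3$ under the weak coupling condition
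\begin{equation}\label{eq:weak}
 \omega\le\frac1{2^k-1}.
\end{equation}
Akrivis, Chen, and Yu~\cite{AkrCY26} reached the orders four to six by means of multipliers that are uniform in the range~\eqref{eq:weak}. They also showed, using problems whose Schur complement is a multiple of the storage operator, that the bound in~\eqref{eq:weak} cannot be raised for the problem class as a whole. Runge--Kutta analogues are analyzed in~\cite{AltMU26}. Stronger coupling can be treated by adding inner iterations~\cite{AltMU23,AltD24}, but we leave the schemes unchanged.

Condition~\eqref{eq:weak} involves neither the permeability nor the step size~$\tau$. If it fails, the above results do not tell whether the scheme is stable for the problem and the step size at hand. Moreover, estimates of order $k$ for smooth solutions do not apply to general smooth data, since the solution has an initial layer unless compatibility conditions hold. We settle both points. Let $\cB$, $\cC$, and $\cM$ denote the diffusion operator, the storage operator, and the Schur complement, and let $\xi_*=\sum_{j=1}^k2^j/j$. For all $k\le6$ and all $\delta\ge1$, our main results are:
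\begin{enumerate}
\item The scheme is stable \emph{if and only if}
\begin{equation}\label{eq:crit}
 (2^\delta-1)\,\cM\le\cC+\frac{\tau}{\xi_*}\,\cB
\end{equation}
in the sense of quadratic forms. The operators need not commute, $\cC$ may vanish, and the borderline case is included.
\item Under~\eqref{eq:crit}, the error is of order $r=\min\{k,\delta\}$. The constant depends only on $k$ and~$\delta$, and not on the operators or the time horizon.
\item Under~\eqref{eq:crit}, a self-starting version of the scheme has the error $\cO(\tau^rt_n^{-r})$ for every initial value of finite energy and all right-hand sides that are smooth in time.
\item A given problem is approximated for all smooth solutions as $\tau\to0$ if and only if $(2^\delta-1)\cM\le\cC$. Otherwise, there is a smooth solution for which the error grows exponentially in $1/\tau$, even with exact starting values.
\end{enumerate}
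For a fixed problem, \eqref{eq:crit} is a \emph{lower} bound on $\tau$, which is void under weak coupling.

The new tool is one multiplier that works in the whole range~\eqref{eq:crit}. Multipliers go back to Nevanlinna and Odeh~\cite{NevO81}. Their use for the present schemes was proposed in~\cite{AltMU24m} and carried out for~\eqref{eq:weak} in~\cite{AkrCY26}. The scalar form of~\eqref{eq:crit}, a sign condition on the characteristic polynomial at $-1$, occurs in the necessity argument of~\cite{AkrCY26}. Generating functions and Rayleigh quotients are applied to decoupling schemes in~\cite{AltMU26}. Our contour integrals and starting corrections adapt techniques from convolution quadrature~\cite{Lub88,JinLZ17} to a symbol with two critical points.

Section~\ref{sec:setting} fixes the abstract setting, and Section~\ref{sec:schemes} introduces the schemes and the critical step size. The analysis is contained in Section~\ref{sec:analysis} and summarized in Theorem~\ref{thm:main}. Some polynomial identities are collected in Appendix~\ref{app:poly}.

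\subsection*{Notation}
The constant hidden in $a\lesssim b$ depends on $k$ and $\delta$ only, and $a\simeq b$ stands for $a\lesssim b\lesssim a$. The open unit disc is denoted by $\D$. Spaces are complexified where needed, with pairings that are antilinear in the second argument.

\section{Abstract Setting and Examples}\label{sec:setting}

Let $\cV$, $\cQ$, and $\cH_\cQ$ be real Hilbert spaces with $\cQ\ne\{0\}$ compactly and densely embedded in $\cH_\cQ$. Let $a$ and $b$ be symmetric, continuous, and elliptic bilinear forms on $\cV$ and $\cQ$, with induced norms $\|\cdot\|_a$ and $\|\cdot\|_b$. Let $c$ be a symmetric, continuous, and \emph{non-negative} form on $\cH_\cQ$, and let $d$ be a continuous form on $\cV\times\cH_\cQ$. With the associated operators $\cA,\cB,\cC,\cD$, the problem on $[0,T]$ reads
\begin{subequations}\label{eq:sys}
\begin{align}
 \cA u-\cD^*p&=f\qquad\text{in }\cV^*,\label{eq:sys:a}\\
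 \cD\dot u+\cC\dot p+\cB p&=g\qquad\text{in }\cQ^*.
\end{align}
\end{subequations}
We prescribe $p(0)$, which determines $u(0)$ through~\eqref{eq:sys:a}. Throughout, $f\in C^1([0,T];\cV^*)$ and $g\in C([0,T];\cQ^*)$. The Schur complement $\cM=\cD\cA^{-1}\cD^*$ has the quadratic form
\[
 m(q,q)=\|\cA^{-1}\cD^*q\|_a^2=\sup_{v\ne0}\frac{d(v,q)^2}{\|v\|_a^2}.
\]
Instead of the ellipticity of $c$, we only assume that the \emph{energy}
\[
 \|q\|^2:=c(q,q)+m(q,q)
\]
is positive for $q\in\cQ\setminus\{0\}$. Let $\cH$ be the completion of $\cQ$ in this norm. If $c$ is elliptic, then $\cH=\cH_\cQ$ with equivalent norms. The forms $c$, $m$, and $d$ extend continuously to $\cH$, which serves as the pivot space in $\cQ\hookrightarrow\cH\hookrightarrow\cQ^*$. With this identification,
\begin{equation}\label{eq:norm}
 \cC+\cM=\cI,\qquad 0\le\cM\le\cI,\qquad \|\cD v\|\le\|v\|_a,\qquad\|\cA^{-1}\cD^*q\|_a\le\|q\|,
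\end{equation}
and $\cB$ is a positive self-adjoint operator in $\cH$ with compact inverse. Eliminating $u$ gives
\[
 \dot p+\cB p=g-\cD\cA^{-1}\dot f,
\]
which has a unique solution $p\in C([0,T];\cH)\cap L^2(0,T;\cQ)$ for every $p(0)\in\cH$.

We define the \emph{effective coupling strength}
\[
 \omega_*:=\sup_{q\in\cQ\setminus\{0\}}\frac{m(q,q)}{c(q,q)}\in[0,\infty].
\]
The number in~\eqref{eq:weak} is $\omega=C_d^2/(c_ac_c)$, where $C_d$ is the continuity constant of $d$ and $c_a,c_c$ are the ellipticity constants of $a,c$. Hence $\omega_*\le\omega$.

\begin{example}[poroelasticity]\label{ex:biot}
On a bounded Lipschitz domain $\Omega$, let $\cQ=H_0^1(\Omega)$, $\cH_\cQ=L^2(\Omega)$, and let $\cV$ consist of the vector fields with components in $H^1_0(\Omega)$. For constants $\mu,\kappa,\alpha>0$, $\lambda\ge0$, and $M\in(0,\infty]$, Biot's model corresponds to
\begin{align*}
 a(v,v)&=\mu\|\nabla v\|_{L^2}^2+(\lambda+\mu)\|\nabla\cdot v\|_{L^2}^2,& b(q,q)&=\kappa\|\nabla q\|_{L^2}^2,\\
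 d(v,q)&=\alpha\,(\nabla\cdot v,q)_{L^2},& c(q,q)&=M^{-1}\|q\|_{L^2}^2.
\end{align*}
Since $\|\nabla\cdot v\|_{L^2}\le\|\nabla v\|_{L^2}$ on $\cV$, we have $m(q,q)\le\alpha^2\|q\|_{L^2}^2/(\lambda+2\mu)$. The choice $q=\Delta\varphi$, $v=\nabla\varphi$ with $\varphi\in C_c^\infty(\Omega)$ gives equality. Thus,
\[
 \omega_*=\frac{\alpha^2M}{\lambda+2\mu},
\]
whereas \cite{AltMU24,AkrCY26} work with $\omega=\alpha^2M/(\lambda+\mu)$. The energy is positive also for $M=\infty$, since $\cD^*q=0$ implies $\nabla q=0$.
\end{example}

\section{Semi-explicit Schemes and the Critical Step Size}\label{sec:schemes}

Let $1\le k\le6$ and $\delta\ge1$. Larger $k$ are excluded because BDF-$k$ is then not zero-stable~\cite[Sect.~III.3]{HaiNW93}. We set $t_n=n\tau$, $r=\min\{k,\delta\}$, $n_0=\max\{k,\delta\}$, and
\[
 \bd y^n=y^n-y^{n-1},\qquad\Xi y^n=\frac1\tau\sum_{j=1}^k\frac1j\,\bd^jy^n,\qquad\Psi y^n=y^n-\bd^\delta y^n.
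\]
Given starting values $(u^j,p^j)\in\cV\times\cH$ for $0\le j<n_0$, the scheme of~\cite{AltMU24m} is
\begin{subequations}\label{eq:scheme}
\begin{align}
 \cA u^n-\cD^*\Psi p^n&=f(t_n),\\
 \Xi(\cD u^n+\cC p^n)+\cB p^n&=g(t_n),\qquad n\ge n_0.
\end{align}
\end{subequations}
As $\Psi p^n$ does not involve $p^n$, the two equations are solved one after the other, and both are uniquely solvable. The symbols of $\tau\Xi$ and $\Psi$ are
\[
 \xi(\zeta)=\sum_{j=1}^k\frac{(1-\zeta)^j}{j},\qquad\psi(\zeta)=1-(1-\zeta)^\delta.
\]
For $k=1,\dots,6$, the number $\xi_*=\xi(-1)$ equals $2$, $4$, $\frac{20}3$, $\frac{32}3$, $\frac{256}{15}$, $\frac{416}{15}$, respectively.

We introduce the \emph{critical step size}
\[
 \tau_*:=\xi_*\max\Big\{0,\ \sup_{q\in\cQ\setminus\{0\}}\frac{(2^\delta-1)\,m(q,q)-c(q,q)}{b(q,q)}\Big\}<\infty
\]
and the operator
\[
 \cK:=\cC-(2^\delta-1)\cM+\frac\tau{\xi_*}\cB=\cI-2^\delta\cM+\frac\tau{\xi_*}\cB.
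\]
Then \eqref{eq:crit}, $\cK\ge0$, and $\tau\ge\tau_*$ are equivalent, and they imply
\begin{equation}\label{eq:Klower}
 \cK\ge\frac{\tau-\tau_*}{\xi_*}\,\cB.
\end{equation}
Furthermore, $\tau_*=0$ if and only if $\omega_*\le1/(2^\delta-1)$.

\begin{example}
In Example~\ref{ex:biot}, let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$. Then
\[
 \tau_*\le\frac{\xi_*}{\kappa\lambda_1}\max\Big\{0,\ \frac{(2^\delta-1)\,\alpha^2}{\lambda+2\mu}-\frac1M\Big\}.
\]
A large permeability can therefore compensate for any coupling strength, even for $M=\infty$.
\end{example}

\begin{remark}
Conforming finite element discretizations fit into Section~\ref{sec:setting} whenever their energy is positive, in particular if $c$ is elliptic. Restricting $\cV$ decreases $m$, and restricting $\cQ$ decreases the supremum. Hence, the discrete critical step size never exceeds $\tau_*$.
\end{remark}

\section{Multiplier Property and Convergence Analysis}\label{sec:analysis}

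\subsection{Equivalent formulation}
Consider sequences that vanish for $n<0$ and satisfy
\begin{equation}\label{eq:pert}
 \cA v^n-\cD^*\Psi y^n=\phi^n,\qquad\Xi(\cD v^n+\cC y^n)+\cB y^n=\chi^n,\qquad n\ge0.
\end{equation}
In terms of formal power series $\hat y(\zeta)=\sum_ny^n\zeta^n$, the elimination of $v$ yields
\[
 \cP\hat y=\tau\hat\chi-\xi\,\cD\cA^{-1}\hat\phi,\qquad
 \cP(\zeta):=\xi(\zeta)\big(\cI-(1-\zeta)^\delta\cM\big)+\tau\cB.
\]
The operator $\cP(0)=\xi(0)\cC+\tau\cB$ is invertible from $\cQ$ to $\cQ^*$. Writing $\cP(\zeta)^{-1}=\sum_{n\ge0}\cR_n\zeta^n$, we obtain
\begin{equation}\label{eq:duhamel}
 y^n=\sum_{j=0}^n\cR_{n-j}\big(\tau\chi^j-\tau\,\Xi\,\cD\cA^{-1}\phi^j\big),\qquad v^n=\cA^{-1}(\cD^*\Psi y^n+\phi^n).
\end{equation}
By~\eqref{eq:norm}, all coefficients of the polynomial $\cP-\tau\cB$ are operators on $\cH$ of norm $\lesssim1$.

\subsection{Multiplier property}
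The analysis starts from the identity
\begin{equation}\label{eq:split}
 \cP(\zeta)=\pi_1(\zeta)\,\cK+\pi_2(\zeta)\,2^\delta\cM+\pi_3(\zeta)\,\frac\tau{\xi_*}\cB,
\end{equation}
where
\[
 \pi_1=\xi,\qquad\pi_2=\xi\cdot\Big(1-\Big(\frac{1-\zeta}2\Big)^{\delta}\Big),\qquad\pi_3=\xi_*-\xi.
\]
Under~\eqref{eq:crit}, the three operators in~\eqref{eq:split} are non-negative. The three polynomials do not depend on the problem, and they have a common multiplier.

\begin{proposition}[Multiplier property]\label{prop:mult}
For $1\le k\le6$ and $\delta\ge1$, the polynomial
\[
 \eta(\zeta):=(5+3\zeta)\,\frac{\xi(\zeta)}{1-\zeta}
\]
has no zeros in $\overline\D$, and $\real(\pi_i/\eta)>0$ on $\overline\D\setminus\{1,-1\}$ for $i=1,2,3$.
\end{proposition}

The proof is postponed to Section~\ref{sec:verify}. We first draw the consequences.

\subsection{Stability analysis}
In this subsection, we assume $\tau\ge\tau_*$ and write $\|x\|_\tau^2=\|x\|^2+\tau\|x\|_b^2$.

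\begin{lemma}\label{lem:coercive}
For all $\zeta\in\overline\D$ and $x\in\cQ$,
\begin{align}
 |\langle\cP(\zeta)x,x\rangle|&\gtrsim|1-\zeta^2|\,\|x\|_\tau^2,\label{eq:coer1}\\
 \real\frac{\langle\cP(\zeta)x,x\rangle}{\eta(\zeta)}&\gtrsim(\tau-\tau_*)\,\|x\|_b^2.\label{eq:coer2}
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{eq:split}, $\langle\cP x,x\rangle=\sum_i\nu_i\pi_i$ with the non-negative numbers
\[
 \nu_1=\langle\cK x,x\rangle,\qquad\nu_2=2^\delta\langle\cM x,x\rangle,\qquad\nu_3=\tau\|x\|_b^2/\xi_*.
\]
Their sum is $\|x\|^2+2\nu_3\simeq\|x\|_\tau^2$. Outside any fixed neighborhood of $\pm1$, estimate~\eqref{eq:coer1} follows from Proposition~\ref{prop:mult} and compactness. Near these points, we use
\begin{align*}
 \frac{\pi_1}{1-\zeta}&\to1,&\frac{\pi_2}{1-\zeta}&\to1,&\pi_3&\to\xi_*&&\text{as }\zeta\to1,\\
 \pi_1&\to\xi_*,&\frac{\pi_2}{1+\zeta}&\to\frac{\delta\xi_*}2,&\frac{\pi_3}{1+\zeta}&\to2^k-1&&\text{as }\zeta\to-1.
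\end{align*}
For $\zeta\in\overline\D\setminus\{\pm1\}$, the angle $\theta=\arg(1\mp\zeta)$ satisfies $|\theta|\le\pi/2$. In a small neighborhood of $\pm1$, all three numbers $\e^{-\ii\theta/2}\pi_i$ therefore have arguments in $[-\pi/3,\pi/3]$ and moduli $\gtrsim|1\mp\zeta|$. Taking real parts proves~\eqref{eq:coer1}.

By~\eqref{eq:Klower}, both $\nu_1$ and $\nu_3$ are at least $(\tau-\tau_*)\|x\|_b^2/\xi_*$. The function $\real((\pi_1+\pi_3)/\eta)=\xi_*\real(1/\eta)$ is positive on all of $\overline\D$, because $\eta(1)=8$ and $\eta(-1)=\xi_*$. This gives~\eqref{eq:coer2}.
\end{proof}

Next, we substitute $\zeta=\e^{-z}$ and define $\rho(z)=\operatorname{dist}(z,\ii\pi\Z)$ and
\[
 \Lambda=\{\sigma+\ii\theta\ :\ -\varepsilon\rho(\ii\theta)\le\sigma\le1\}\setminus\ii\pi\Z.
\]

\begin{lemma}\label{lem:resolvent}
There is an $\varepsilon\in(0,\frac12]$, depending only on $k$ and $\delta$, such that $\cP(\zeta)\colon\cQ\to\cQ^*$ is invertible for $\zeta\in\D$ and for $\zeta=\e^{-z}$, $z\in\Lambda$. Moreover,
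\begin{equation}\label{eq:resolvent}
 \|\cP(\e^{-z})^{-1}h\|_\tau\lesssim\rho(z)^{-1}\|h\|\qquad\text{for }z\in\Lambda,\ h\in\cH.
\end{equation}
\end{lemma}

\begin{proof}
We claim that $|\langle\cP(\e^{-z})x,x\rangle|\gtrsim\rho(z)\|x\|_\tau^2$ for $z=\sigma+\ii\theta\in\Lambda$. For $\sigma\ge0$, this is~\eqref{eq:coer1}. For $\sigma<0$, we have $\rho(z)\simeq\rho(\ii\theta)$, and $\cP(\e^{-z})-\cP(\e^{-\ii\theta})$ is an operator on $\cH$ of norm $\lesssim\varepsilon\rho(\ii\theta)$. For small $\varepsilon$, it is absorbed by~\eqref{eq:coer1} at $\zeta=\e^{-\ii\theta}$. The assertions now follow from the complex Lax--Milgram lemma.
\end{proof}

We fix this $\varepsilon$ and use the contours
\[
 \Gamma_n=\Big\{\frac1{n+1}-\varepsilon\rho(\ii\theta)+\ii\theta\ :\ |\theta|\le\pi\Big\}\subset\Lambda,
\]
oriented upwards. If $F(\zeta)=\sum_nF_n\zeta^n$ is holomorphic in $\D$ and $F(\e^{-z})$ extends holomorphically to a neighborhood of $\Lambda$, then Cauchy's theorem gives
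\begin{equation}\label{eq:cauchy}
 F_n=\frac1{2\pi\ii}\int_{\Gamma_n}\e^{nz}F(\e^{-z})\dd z.
\end{equation}
On $\Gamma_n$, we have $\rho(z)\simeq(n+1)^{-1}+\rho(\ii\theta)$ and $|\e^{nz}|\lesssim\e^{-\varepsilon(n+1)\rho(\ii\theta)}$. Rescaling $\theta$ by $n+1$ near $0$ and $\pm\pi$ shows
\begin{equation}\label{eq:integral}
 \int_{\Gamma_n}|\e^{nz}|\,\rho(z)^{\ell-1}\,|\mathrm{d}z|\lesssim(n+1)^{-\ell},\qquad\ell=0,\dots,r.
\end{equation}

\begin{proposition}[Stability]\label{prop:stab}
For $h\in\cH$, $x\in\cQ$, and $n\ge0$,
\begin{equation}\label{eq:kernel}
 \|\cR_nh\|_\tau\lesssim\|h\|,\qquad\|\cR_n\tau\cB x\|\lesssim\|x\|,\qquad(\tau-\tau_*)\sum_{j=0}^\infty\|\cR_jh\|_b^2\lesssim\|h\|^2.
\end{equation}
If $\phi^j\in\cV^*$ and $\chi^j\in\cH$, then the solution of~\eqref{eq:pert} satisfies
\[
 \|v^n\|_a+\|y^n\|_\tau+\Big((\tau-\tau_*)\sum_{j=0}^n\|y^j\|_b^2\Big)^{1/2}\lesssim\sum_{j=0}^n\big(\|\cA^{-1}\bd\phi^j\|_a+\tau\|\chi^j\|\big).
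\]
\end{proposition}

\begin{proof}
The first bound in~\eqref{eq:kernel} follows from~\eqref{eq:resolvent}--\eqref{eq:integral} with $\ell=0$. It implies the second one, since $\cP^{-1}\tau\cB=\cI-\cP^{-1}(\cP-\tau\cB)$. For the third bound, we insert $x(\zeta)=\cP(\zeta)^{-1}h$ into~\eqref{eq:coer2} and use $|\eta|\simeq1$ to get
\[
 (\tau-\tau_*)\|x(\zeta)\|_b^2\lesssim\real\langle h,\eta(\zeta)x(\zeta)\rangle,\qquad\zeta\in\D.
\]
The right-hand side is harmonic. Averaging over $|\zeta|=s<1$ and applying Parseval's identity, we find
\[
 (\tau-\tau_*)\sum_{j=0}^\infty s^{2j}\|\cR_jh\|_b^2\lesssim\eta(0)\real\langle h,\cR_0h\rangle\lesssim\|h\|^2,
\]
and we let $s\to1$. The last assertion follows from~\eqref{eq:duhamel}, \eqref{eq:kernel}, and Minkowski's inequality, because $\tau\Xi$ is a linear combination of shifts of $\bd$ and $\phi^n=\sum_{j\le n}\bd\phi^j$.
\end{proof}

\subsection{Convergence analysis}
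We write $e_u^n=u^n-u(t_n)$ and $e_p^n=p^n-p(t_n)$.

\begin{theorem}\label{thm:smooth}
Let $\tau\ge\tau_*$, and let the solution of~\eqref{eq:sys} satisfy $u\in W^{r+1,1}(0,T;\cV)$ and $p\in W^{r+1,1}(0,T;\cH)$. Then, for $t_{n_0}\le t_n\le T$, the errors of~\eqref{eq:scheme} are bounded by
\begin{multline*}
 \|e_u^n\|_a+\|e_p^n\|_\tau+\Big((\tau-\tau_*)\sum_{j=n_0}^n\|e_p^j\|_b^2\Big)^{1/2}\\
 \lesssim\sum_{j=0}^{n_0-1}\big(\|e_u^j\|_a+\|e_p^j\|\big)
 +\tau^r\Big(\|p^{(r)}(0)\|+\int_0^{t_n}\big(\|u^{(r+1)}\|_a+\|p^{(r+1)}\|\big)\dd t\Big).
\end{multline*}
\end{theorem}

\begin{proof}
We split $e_u=v+\bar v$ and $e_p=y+\bar y$, where $\bar v^j,\bar y^j$ vanish for $j\ge n_0$ and $v^j,y^j$ vanish for $j<n_0$. Subtracting~\eqref{eq:sys} from~\eqref{eq:scheme} shows that $(v,y)$ solves~\eqref{eq:pert} with $\phi^j=0$, $\chi^j=0$ for $j<n_0$, and
\begin{align*}
 \phi^j&=\cD^*\big(\Psi\bar y^j-\bd^\delta p(t_j)\big),\\
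 \chi^j&=\cD(\dot u-\Xi u)(t_j)+\cC(\dot p-\Xi p)(t_j)-\Xi(\cD\bar v^j+\cC\bar y^j)
\end{align*}
for $j\ge n_0$. We apply Proposition~\ref{prop:stab} and~\eqref{eq:norm}. The terms with $\bar v$ and $\bar y$ vanish for $j\ge2n_0$ and contribute the starting errors. Since $r\le k$ and $r\le\delta$, Taylor's formula gives
\[
 \tau\|(\dot p-\Xi p)(t_j)\|\lesssim\tau^r\int_{t_{j-k}}^{t_j}\|p^{(r+1)}\|\dd t,\qquad
 \|\bd^{\delta+1}p(t_j)\|\lesssim\tau^r\int_{t_{j-\delta-1}}^{t_j}\|p^{(r+1)}\|\dd t
\]
for $j\ge n_0$ and $j>n_0$, respectively. The first bound holds analogously for $u$. The remaining term comes from $\bd\phi^{n_0}$ and satisfies
\[
 \|\bd^\delta p(t_{n_0})\|\lesssim\tau^r\Big(\|p^{(r)}(0)\|+\int_0^{t_{n_0}}\|p^{(r+1)}\|\dd t\Big).
\]
Summation over $j$ completes the proof.
\end{proof}

\begin{remark}
If the starting values satisfy~\eqref{eq:sys:a}, then $\|e_u^j\|_a\le\|e_p^j\|$ for $j<n_0$. For $\delta=k$, condition~\eqref{eq:weak} implies $\tau_*=0$, so that Theorem~\ref{thm:smooth} yields the convergence of order $k$ known from~\cite{AltMU24m,AkrCY26}.
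\end{remark}

\subsection{Nonsmooth solutions}
We now dispense with the regularity of the solution and with the need for starting values. Define weights $w_n$ by requiring that $W(\zeta)=\sum_{n\ge0}w_n\zeta^n$ differs from $1/(1-\zeta)$ by a polynomial of degree at most $2r-2$ and that
\begin{equation}\label{eq:weights}
 W(\e^{-z})=\frac1z+\cO(z^{r-1})\quad(z\to0),\qquad W(\zeta)=\cO\big((1+\zeta)^r\big)\quad(\zeta\to-1).
\end{equation}
This is a uniquely solvable Hermite interpolation problem with $r-1$ conditions at $1$ and $r$ conditions at $-1$. The weights are $(\frac12,1,1,\dots)$ for $r=1$ and $(\frac38,1,\frac98,1,1,\dots)$ for $r=2$. The first condition in~\eqref{eq:weights} is the usual end correction of Gregory type, cf.~\cite{Lub88,JinLZ17}. The second one suppresses the mode $(-1)^n$, which is undamped if $\cK$ has a kernel.

Let $\gamma=\cD u(0)+\cC p(0)$ be the initial fluid content. With $u^n$, $p^n$, and $w_n$ set to zero for $n<0$, the \emph{self-starting scheme} reads
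\begin{subequations}\label{eq:self}
\begin{align}
 \cA u^n-\cD^*\Psi p^n&=w_nf(t_n),\\
 \Xi(\cD u^n+\cC p^n-w_n\gamma)+\cB p^n&=w_ng(t_n),\qquad n\ge0.
\end{align}
\end{subequations}
Every step is decoupled, and for $n\ge k+2r-1$ the equations are those of~\eqref{eq:scheme}.

\begin{theorem}\label{thm:rough}
Let $\tau\ge\tau_*$, $p(0)\in\cH$, $f\in C^{r+1}([0,T];\cV^*)$, and $g\in C^{r+1}([0,T];\cQ^*)$. Then, for $0<t_n\le T$, the errors of~\eqref{eq:self} are bounded by
\[
 \|e_u^n\|_a+\|e_p^n\|\lesssim\frac{\tau^r}{t_n^r}\Big(\|p(0)\|+\sum_{j=0}^{r+1}t_n^j\,\max_{[0,t_n]}\big(\|\cA^{-1}f^{(j)}\|_a+\|(t_n^{-1}+\cB)^{-1}g^{(j)}\|\big)\Big).
\]
\end{theorem}

The norm of $g^{(j)}$ appearing here is at most $\|\cB^{-1}g^{(j)}\|$. It is also at most $t_n\|g^{(j)}\|$ if $g^{(j)}$ takes values in $\cH$, and this bound does not involve the permeability.

\begin{proof}
Replacing $t$, $\cB$, $g$ by $t/\tau$, $\tau\cB$, $\tau g$ changes neither~\eqref{eq:crit} nor the assertion, so we assume $\tau=1$. Fix $n\ge1$ and set $\cJ=n^{-1}+\cB$. Let $N_j$ denote the maximum in the assertion, with $\|p(0)\|$ added to $N_0$. We have to bound the error by $\sum_{j=0}^{r+1}n^{j-r}N_j$. By linearity, we may treat separately the Taylor polynomials of degree $r$ of $f$ and $g$ at $0$, together with $p(0)$, and the Taylor remainders with zero initial value.

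\emph{Step 1: polynomial data.} Put $f_j=\cD\cA^{-1}f^{(j)}(0)$, $g_j=g^{(j)}(0)$, and $W_j(\zeta)=\sum_{i\ge0}w_i\,i^j\zeta^i/j!$. Since $\gamma=p(0)+f_0$, the generating function of the discrete solution is $\hat p=\cP^{-1}G$, and the Laplace transform of the exact solution is $U(z)=(z+\cB)^{-1}F(z)$, where
\[
 G=\xi W_0\,p(0)+\sum_{j=0}^rW_jg_j-\sum_{j=1}^r\xi W_jf_j,\qquad
 F=p(0)+\sum_{j=0}^rz^{-j-1}g_j-\sum_{j=1}^rz^{-j}f_j.
\]
We represent $p^n$ by~\eqref{eq:cauchy} and use the inversion formula
\[
 p(n)=\frac1{2\pi\ii}\int_\Gamma\e^{nz}U(z)\dd z,\qquad\Gamma=\Big\{\frac1{n+1}-\varepsilon|\theta|+\ii\theta\ :\ \theta\in\R\Big\}.
\]
The contours $\Gamma$ and $\Gamma_n$ share the part $\Gamma^0$ on which $|\theta|\le\pi/2$. Below, all functions of $\zeta$ are evaluated at $\zeta=\e^{-z}$.

On $\Gamma$, we have $|z+\lambda|\gtrsim|z|+\lambda\gtrsim n^{-1}+\lambda$ for all $\lambda\ge0$. The spectral theorem yields
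\begin{equation}\label{eq:U}
 \|U(z)\|\lesssim\sum_{j=0}^r|z|^{-j-1}N_j.
\end{equation}
Thus, $\Gamma\setminus\Gamma^0$ contributes at most a constant times $\e^{-\varepsilon n}\sum_{j\le r}N_j$ to $p(n)$.

On $\Gamma_n$, we have $n^{-1}+|\xi|\lesssim|z|$ and $\rho(z)\le|z|$. The identity $\cP^{-1}\cJ=\cI+\cP^{-1}(\cJ-\cP)$ and~\eqref{eq:resolvent} therefore give
\begin{equation}\label{eq:Pg}
 \|\cP^{-1}g_j\|\lesssim\frac{|z|}{\rho(z)}\,N_j.
\end{equation}
Since $j!\,W_j(\e^{-z})=(-\mathrm{d}/\mathrm{d}z)^jW(\e^{-z})$, the conditions~\eqref{eq:weights} imply for $0\le j\le r$ that
\[
 |W_j-z^{-j-1}|\lesssim|z|^{r-j-1}\ \text{ on }\Gamma^0,\qquad|W_j|\lesssim\rho(z)^{r-j}\ \text{ on }\Gamma_n\setminus\Gamma^0.
\]
Together with~\eqref{eq:resolvent} and~\eqref{eq:Pg}, the second bound shows
\begin{equation}\label{eq:minus}
 \|\hat p\|\lesssim\sum_{j=0}^r\rho(z)^{r-j-1}N_j\qquad\text{on }\Gamma_n\setminus\Gamma^0.
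\end{equation}
On $\Gamma^0$, we have $\rho(z)=|z|$, $\xi=z+\cO(z^{k+1})$, and $1-\psi=\cO(z^\delta)$. Hence, $|\xi W_j-z^{-j}|\lesssim|z|^{r-j}$, and $\cP-z-\cB$ is an operator on $\cH$ of norm $\lesssim|z|^{r+1}$. From
\[
 \hat p-U=\cP^{-1}(G-F)-\cP^{-1}(\cP-z-\cB)\,U
\]
and \eqref{eq:resolvent}, \eqref{eq:U}, \eqref{eq:Pg}, we deduce
\begin{equation}\label{eq:plus}
 \|\hat p-U\|\lesssim\sum_{j=0}^r\rho(z)^{r-j-1}N_j\qquad\text{on }\Gamma^0.
\end{equation}
Integrating~\eqref{eq:minus} and~\eqref{eq:plus} with the help of~\eqref{eq:integral} gives $\|p^n-p(n)\|\lesssim\sum_{j\le r}n^{j-r}N_j$. Both estimates remain true for $\psi\hat p$ in place of $\hat p$, because $1-\psi=\cO(z^r)$. Thus, the same bound holds for $\Psi p^n-p(n)$. It carries over to
\[
 u^n-u(n)=\cA^{-1}\cD^*\big(\Psi p^n-p(n)\big)+(w_n-1)\,\cA^{-1}f(n),
\]
since the last term vanishes for $n\ge2r-1$ and is $\lesssim\sum_{j\le r}N_j$ otherwise.

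\emph{Step 2: remainders.} Now $p(0)=0$, $\gamma=0$, and $f,g$ vanish at $0$ together with their first $r$ derivatives. We extend the data and the solution by zero to $t<0$. With $E(t)=\e^{-t\cB}$ and $\tilde f=\cD\cA^{-1}f$, we have $p=E*g-\tilde f+\cB E*\tilde f$, and derivatives up to order $r+1$ pass onto the data. For each eigenvalue $\lambda$ of $\cB$,
\[
 \int_0^n\e^{-\lambda t}\dd t\le\min\{n,\lambda^{-1}\}\le\frac2{n^{-1}+\lambda}.
\]
Young's inequality, applied to each coefficient in an eigenbasis of $\cB$, shows that $p\in W^{r+1,2}(-n_0,n;\cH)$ and
\[
 \|p^{(r+1)}\|_{L^2(0,n;\cH)}\le2\,\|\cJ^{-1}g^{(r+1)}\|_{L^2(0,n;\cH)}+2\,\|\tilde f^{(r+1)}\|_{L^2(0,n;\cH)}\lesssim\sqrt n\,N_{r+1}.
\]
By~\eqref{eq:sys:a}, the same bound holds for $u^{(r+1)}$ in the $a$-norm.

If the weights $w_j$, $j\ge0$, are replaced by $1$, then~\eqref{eq:self} is scheme~\eqref{eq:scheme} on $[-n_0,n]$ with exact starting values. By Theorem~\ref{thm:smooth} and the Cauchy--Schwarz inequality, its error is $\lesssim nN_{r+1}$. The difference caused by the weights solves~\eqref{eq:pert} with $\phi^j=(w_j-1)f(j)$ and $\chi^j=(w_j-1)g(j)$. These terms vanish for $j\ge2r-1$, and Taylor's formula gives $\|\cA^{-1}\phi^j\|_a+\|\cJ^{-1}\chi^j\|\lesssim N_{r+1}$ for $j\le n$. By~\eqref{eq:kernel}, $\|\cR_i\chi^j\|\lesssim\|\cJ^{-1}\chi^j\|$ for all $i$. In view of~\eqref{eq:duhamel}, the difference is $\lesssim N_{r+1}$, which completes the proof.
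\end{proof}

\subsection{Necessity of the criterion}
The following result applies to every problem in the setting of Section~\ref{sec:setting}.

\begin{theorem}\label{thm:unstable}
\leavevmode
\begin{enumerate}
\item If $0<\tau<\tau_*$, then scheme~\eqref{eq:scheme} with $f=0$ and $g=0$ has a solution with $p^n=(-s)^{-n}x$, where $0<s<1$ and $x\in\cQ\setminus\{0\}$.
\item If $\omega_*>1/(2^\delta-1)$, then there are $\beta>0$ and $g\in C^\infty([0,T];\cQ)$, supported in $[T/4,T/2]$, with the following property. For $f=0$, $p(0)=0$, $\tau=T/N$, and exact starting values, we have $\max_{n\le N}\|p^n\|\ge\e^{\beta N}$ for infinitely many $N$.
\end{enumerate}
\end{theorem}

In~(ii), the exact solution is smooth and vanishes on $[0,T/4]$. For large $N$, the schemes~\eqref{eq:scheme} and~\eqref{eq:self} thus produce the same iterates.

\begin{proof}
For $s\in[0,1]$, the operator $\cP(-s)$ is the sum of $\tau\cB$ and a bounded symmetric operator that depends continuously on $s$. Hence,
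\[
 \lambda(s)=\inf\{\langle\cP(-s)x,x\rangle\ :\ x\in\cQ,\ \|x\|=1\}
\]
is continuous in $s$ and, by compactness, an eigenvalue of $\cP(-s)$. Moreover, $\lambda(0)>0$.

(i) Since $\cP(-1)=\xi_*\cK$, we have $\lambda(1)<0$. So there are $s\in(0,1)$ and $x\in\cQ$ with $\|x\|=1$ and $\cP(-s)x=0$. Then $p^n=(-s)^{-n}x$ and $u^n=\psi(-s)\cA^{-1}\cD^*p^n$ solve the scheme.

(ii) There is an $x_0\in\cQ$ with $\|x_0\|^2<2^\delta m(x_0,x_0)$, and hence an $s_0\in(0,1)$ with $\|x_0\|^2<(1+s_0)^\delta m(x_0,x_0)$. As $\xi(-s_0)>0$, we get $\lambda(s_0)<0$ for all large $N$. For these $N$, we find $s\in(0,s_0)$ and $x\in\cQ$ with $\|x\|=1$ and $\cP(-s)x=0$. In particular, $\tau\|x\|_b^2\lesssim1$. With $L=\lfloor N/2\rfloor$, the definition of the $\cR_n$ gives
\[
 \cP(\zeta)\sum_{n=0}^L\zeta^n\cR_nx=x+\sum_{\ell=1}^{k+\delta}\zeta^{L+\ell}h_\ell,\qquad\|h_\ell\|\lesssim\max_{n\le L}\|\cR_nx\|,
\]
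because $\tau\cB$ enters only the constant coefficient of $\cP$. We set $\zeta=-s$ and test with $x$. The left-hand side vanishes by symmetry, so that
\[
 \max_{n\le L}\|\cR_nx\|\gtrsim s_0^{-L}.
\]

Let $X$ be the Fr\'echet space of all $g\in C^\infty([0,T];\cQ)$ supported in $[T/4,T/2]$. Fix $\varphi\in C_c^\infty(-1,1)$ with $\varphi(0)=1$, and put $j=\lfloor3N/8\rfloor$. For large $N$, the source $g_N(t)=\varphi(t/\tau-j)\,x$ belongs to $X$, and each of its $C^\ell$-norms grows at most polynomially in $N$. The corresponding discrete solution is $p^n=\tau\cR_{n-j}x$ for $n\ge j$, and $j+L\le N$. For $\beta=\frac14\log(1/s_0)$, the continuous seminorms $g\mapsto\e^{-\beta N}\max_{n\le N}\|p^n\|$ on $X$ are therefore not equicontinuous. By the Banach--Steinhaus theorem~\cite[Ch.~2]{Rud91}, they are unbounded at some $g\in X$.
\end{proof}

\subsection{Verification of the multiplier property}\label{sec:verify}
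It remains to prove Proposition~\ref{prop:mult}. For $k\le6$, the only zero of $\xi$ in $\overline\D$ is the simple zero $\zeta=1$. This is the classical strong zero-stability of BDF-$k$, cf.~\cite[Sect.~III.3]{HaiNW93}. Thus, $\eta$ has no zeros in $\overline\D$, and the functions $\real(\pi_i/\eta)$ are harmonic there. By the strong minimum principle, it suffices to show that they are positive for $|\zeta|=1$, $\zeta\ne\pm1$.

All coefficients are real, so we may restrict ourselves to the half circle
\[
 v:=1-\zeta=\frac2{1-\ii t},\qquad t=\tan\varphi,\qquad0<\varphi<\frac\pi2.
\]
There,
\begin{equation}\label{eq:ratio}
 \frac{\pi_1}\eta=\frac v{8-3v}=\frac{1+4\ii t}{1+16t^2},
\end{equation}
which settles the case $i=1$.

\subsubsection{Case $i=2$}
Let $q=(v/2)^\delta=(1+t^2)^{-\delta/2}\e^{\ii\delta\varphi}$. By~\eqref{eq:ratio}, we have to show
\begin{equation}\label{eq:case2}
 \real q-4t\imag q<1.
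\end{equation}
If $\delta\varphi\le\pi$, this follows from $\imag q\ge0$ and $|q|<1$. In the two remaining ranges, $\delta\ge3$.

Let $\pi<\delta\varphi\le4\pi/3$. Then $\real q<0$ and $|\imag q|\le\frac{\sqrt3}2|q|$, so it suffices to check $(1+t^2)^\delta\ge12t^2$. For $\delta=3$, we have $t^2>3$ and $(1+t^2)^3>16t^2$. For $\delta=4$, we have $t^2>1$ and $(1+t^2)^4\ge16t^4>16t^2$. For $\delta\ge5$, we use $\min_{t>0}(1+t^2)^5/t^2=5^5/4^4>12$.

Let $\delta\varphi>4\pi/3$. The left-hand side of~\eqref{eq:case2} is at most $|q|(1+16t^2)^{1/2}$. By the binomial theorem, it suffices to check
\[
 S:=\delta+\tbinom\delta2t^2+\tbinom\delta3t^4>16.
\]
\begin{itemize}
\item For $\delta\in\{3,4\}$, we have $t^2>\tan^2(\pi/3)=3$ and $S>3+9+9$.
\item For $\delta\in\{5,6\}$, we have $t^2>\tan^2(2\pi/9)>0.7$ and $S>5+7+4.9$.
\item For $\delta\in\{7,8\}$, we have $t^2>\tan^2(\pi/6)=\frac13$ and $S>7+7+\frac{35}9$.
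\item For $\delta\ge9$, we have $t^2>\varphi^2>17/\delta^2$ and $S>\delta+\frac{17(\delta-1)}{2\delta}\ge9+\frac{68}9$.
\end{itemize}
This proves~\eqref{eq:case2} for all $\delta$.

\subsubsection{Case $i=3$}
Since $\pi_3=\pi_1\cdot(\xi_*/\xi-1)$, identity~\eqref{eq:ratio} reduces the claim to
\begin{equation}\label{eq:case3}
 \real\xi+4t\imag\xi-|\xi|^2/\xi_*>0.
\end{equation}
Put $s=|v|^2=4/(1+t^2)\in(0,4)$. By the identities in Appendix~\ref{app:poly}, the left-hand side of~\eqref{eq:case3} equals $(4-s)H_k(s)$, where
\begin{align*}
 H_1&=2,\qquad16H_2=32+15s,\qquad240H_3=480+71s+142s^2,\\
 1536H_4&=3072+476s-524s^2+651s^3,\\
 61440H_5&=122880+19580s+3796s^2-40533s^3+20076s^4,\\
 99840H_6&=199680+32380s+6356s^2+29867s^3-84104s^4+26430s^5.
\end{align*}
These polynomials are positive for $s\ge0$. This is evident for $k\le3$ and follows from $s^2\le1+s^3$ for $k=4$. Next, $H_5\ge2-\frac23s^3+\frac14s^4\ge\frac23$. Finally,
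\begin{align*}
 99840H_6={}&(5s-11)^2\,(1057s^3+1286s^2+1737s+1650)\\
 &+5s^5+16s^4+5s^3+570s^2+3703s+30.
\end{align*}
This completes the proof of Proposition~\ref{prop:mult}.\qed

\subsection{Summary}
We call scheme~\eqref{eq:scheme} \emph{stable} for a given problem and step size if all its solutions with $f=0$ and $g=0$ remain bounded in $\cV\times\cH$ as $n\to\infty$.

\begin{theorem}\label{thm:main}
Consider any problem as in Section~\ref{sec:setting}, and let $1\le k\le6$ and $\delta\ge1$.
\begin{enumerate}
\item Scheme~\eqref{eq:scheme} is stable with step size $\tau>0$ if and only if
\[
 (2^\delta-1)\,m(q,q)\le c(q,q)+\frac\tau{\xi_*}\,b(q,q)\qquad\text{for all }q\in\cQ.
\]
\item Whenever it is stable, the error bounds of order $\min\{k,\delta\}$ in Theorems~\ref{thm:smooth} and~\ref{thm:rough} hold, with constants depending only on $k$ and $\delta$.
\item With exact starting values, the maximal nodal error in $\cV\times\cH$ tends to zero as $\tau\to0$ for all smooth solutions if and only if $\omega_*\le1/(2^\delta-1)$.
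\end{enumerate}
\end{theorem}

\begin{proof}
If $\tau\ge\tau_*$, then Theorem~\ref{thm:smooth} for the zero solution gives stability, since its constant does not depend on $T$. If $\tau<\tau_*$, then Theorem~\ref{thm:unstable}(i) gives instability. This proves~(i) and~(ii). Assertion~(iii) follows from Theorem~\ref{thm:smooth} with $\tau_*=0$ and from Theorem~\ref{thm:unstable}(ii).
\end{proof}

For Biot's model in Example~\ref{ex:biot} and $\delta=k$, the scheme therefore converges for all smooth solutions precisely if $(2^k-1)\,\alpha^2M\le\lambda+2\mu$, on every domain.

\section{Conclusions}

The stability of the semi-explicit BDF schemes is decided by their symbol at the single point $\zeta=-1$, and stability alone implies error bounds of full order, for smooth as well as nonsmooth solutions. The weak coupling condition is the limit of this criterion as $\tau\to0$. Beyond weak coupling, the bounds are not asymptotic statements for a fixed problem, and Theorem~\ref{thm:unstable} shows that they cannot be. As their constants do not depend on the problem, they still guarantee accuracy for solutions that vary slowly compared with~$\tau_*$. Variable step sizes and time-dependent or nonlinear operators are not covered by our analysis.

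\begin{thebibliography}{99}
\bibitem{AkrCY26} G.~Akrivis, M.~Chen, and F.~Yu. Implicit and implicit--explicit high-order BDF methods for coupled elliptic--parabolic systems. arXiv:2601.01742, 2026.
\bibitem{AltD24} R.~Altmann and M.~Deiml. A second-order iterative time integration scheme for linear poroelasticity. arXiv:2403.12699, 2024.
\bibitem{AltMU21} R.~Altmann, R.~Maier, and B.~Unger. Semi-explicit discretization schemes for weakly coupled elliptic-parabolic problems. \emph{Math. Comp.}, 90:1089--1118, 2021.
\bibitem{AltMU24} R.~Altmann, R.~Maier, and B.~Unger. Semi-explicit integration of second order for weakly coupled poroelasticity. \emph{BIT Numer. Math.}, 64:20, 2024.
\bibitem{AltMU23} R.~Altmann, A.~Mujahid, and B.~Unger. Higher-order iterative decoupling for poroelasticity. arXiv:2311.14400, 2023.
\bibitem{AltMU24m} R.~Altmann, A.~Mujahid, and B.~Unger. Decoupling multistep schemes for elliptic--parabolic problems. arXiv:2407.18594, 2024.
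\bibitem{AltMU26} R.~Altmann, A.~Mujahid, and B.~Unger. Decoupling Runge--Kutta schemes for elliptic--parabolic problems. arXiv:2605.22485, 2026.
\bibitem{Bio41} M.~A. Biot. General theory of three-dimensional consolidation. \emph{J. Appl. Phys.}, 12:155--164, 1941.
\bibitem{HaiNW93} E.~Hairer, S.~P. N{\o}rsett, and G.~Wanner. \emph{Solving Ordinary Differential Equations I}. Springer, second edition, 1993.
\bibitem{JinLZ17} B.~Jin, B.~Li, and Z.~Zhou. Correction of high-order BDF convolution quadrature for fractional evolution equations. \emph{SIAM J. Sci. Comput.}, 39:A3129--A3152, 2017.
\bibitem{KimTJ11} J.~Kim, H.~A. Tchelepi, and R.~Juanes. Stability and convergence of sequential methods for coupled flow and geomechanics: Drained and undrained splits. \emph{Comput. Methods Appl. Mech. Engrg.}, 200:2094--2116, 2011.
\bibitem{Lub88} C.~Lubich. Convolution quadrature and discretized operational calculus.~I. \emph{Numer. Math.}, 52:129--145, 1988.
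\bibitem{NevO81} O.~Nevanlinna and F.~Odeh. Multiplier techniques for linear multistep methods. \emph{Numer. Funct. Anal. Optim.}, 3:377--423, 1981.
\bibitem{Rud91} W.~Rudin. \emph{Functional Analysis}. McGraw-Hill, second edition, 1991.
\bibitem{Sho00} R.~E. Showalter. Diffusion in poro-elastic media. \emph{J. Math. Anal. Appl.}, 251:310--340, 2000.
\end{thebibliography}

\appendix
\section{Auxiliary Polynomials}\label{app:poly}

For $v=2/(1-\ii t)$ and $s=|v|^2$, we have $v+\bar v=v\bar v=s$ and hence $v^{j+1}=s\,(v^j-v^{j-1})$. By this recursion, $X_k=\real\xi$ and $Y_k=\imag\xi/\imag v$ are the following polynomials in $s$:
\begin{align*}
 X_1&=\tfrac12s,& Y_1&=1,\\
 X_2&=\tfrac14s^2,& Y_2&=1+\tfrac12s,\\
 X_3&=-\tfrac14s^2+\tfrac16s^3,& Y_3&=1+\tfrac16s+\tfrac13s^2,\\
 X_4&=-\tfrac13s^3+\tfrac18s^4,& Y_4&=1+\tfrac16s-\tfrac16s^2+\tfrac14s^3,\\
 X_5&=\tfrac16s^3-\tfrac38s^4+\tfrac1{10}s^5,& Y_5&=1+\tfrac16s+\tfrac1{30}s^2-\tfrac7{20}s^3+\tfrac15s^4,\\
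 X_6&=\tfrac38s^4-\tfrac25s^5+\tfrac1{12}s^6,& Y_6&=1+\tfrac16s+\tfrac1{30}s^2+\tfrac3{20}s^3-\tfrac7{15}s^4+\tfrac16s^5.
\end{align*}
For $Z_k=|\xi|^2=X_k^2+\frac14s(4-s)Y_k^2$, we obtain
\begin{align*}
 Z_1&=s,\qquad Z_2=s+\tfrac34s^2,\qquad Z_3=s+\tfrac1{12}s^2+\tfrac{11}{18}s^3,\\
 Z_4&=s+\tfrac1{12}s^2-\tfrac7{18}s^3+\tfrac{25}{48}s^4,\\
 Z_5&=s+\tfrac1{12}s^2+\tfrac1{90}s^3-\tfrac{57}{80}s^4+\tfrac{137}{300}s^5,\\
 Z_6&=s+\tfrac1{12}s^2+\tfrac1{90}s^3+\tfrac{23}{80}s^4-\tfrac{24}{25}s^5+\tfrac{49}{120}s^6.
\end{align*}
Since $4t\imag v=2(4-s)$, the left-hand side of~\eqref{eq:case3} equals $X_k+2(4-s)Y_k-Z_k/\xi_*$. This polynomial vanishes at $s=4$, and division by $4-s$ yields the polynomials $H_k$ of Section~\ref{sec:verify}.

\end{document}
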